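# Reflected Brownian motions with sum-of-exponentials densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, in every dimension, all Harrison–Reiman reflected Brownian motions whose invariant density is a finite sum of exponentials for generic drift. The criterion is read off a graph attached to the covariance and reflection matrices. Beyond the planar and product-form cases it calls for a finite Coxeter diagram, in which certain pendant edges may be deformed. The densities are computed explicitly.

## 1. Introduction

Reflected Brownian motion in the orthant is the standard heavy-traffic model of an open queueing network. It also describes the gaps between ranked Brownian particles. In both settings one wants its invariant density, which is seldom available in closed form. A particularly useful closed form is the *exponential sum*

$$p(z)=\sum_\lambda C_\lambda\, e^{-\langle\lambda,z\rangle},\qquad z\in\mathbb R^d_+,\tag{1.1}$$

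with finitely many distinct exponents $\lambda\in\mathbb C^d$ and nonzero coefficients. Moments, marginals and tails can all be read off (1.1).

Two cases are understood. Harrison and Williams [11, 12] showed that the density consists of a single term exactly under their skew symmetry condition. Dieker and Moriarty [8] decided when it has the form (1.1) in the plane. For $d\ge3$ there are isolated families of examples, but to our knowledge no criterion.

We give the criterion for the Harrison–Reiman class [10], which contains the diffusion limits of open single-class networks. The planar condition must hold for every pair of coordinates, but this is far from sufficient. Wherever skew symmetry fails, all coordinates downstream must fit into a finite reflection group, with two exceptions that we describe completely (Theorem 1). The construction produces families of solvable models for every finite Coxeter diagram, as well as families whose reflection group is infinite (Theorem 2).

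The classification concerns generic drifts. We do not treat models that are solvable only on a null set of drifts, or reflection matrices with positive off-diagonal entries.

### Relation to extant literature

Our question is suggested by the treatment of hybrid Atlas models by Ichiba, Papathanakos, Banner, Karatzas and Fernholz [14]. They attach one exponential to each chamber of the symmetric group, and check the basic adjoint relationship face by face, which is legitimate because higher-order collisions carry no local time. There the chambers are the possible rankings, and skew symmetry lets each exponential solve the problem separately. Our densities are also sums over chambers, verified face by face, but we do not assume skew symmetry. The exponentials of adjacent chambers must then cancel on their common face. Following these cancellations from chamber to chamber shows which groups can occur.

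In the plane the cancellation is the mechanism of [8], and our coefficients are analogues of the decoupling functions of Bousquet-Mélou et al. [2]. Sums over reflection groups are also familiar from the Bethe ansatz [9]. When the reflection matrix is the identity and the covariance is that of a Weyl chamber, an exponential sum follows by time reversal from a formula of Biane, Bougerol and O'Connell [1]. Splitting off exponential factors, as in Section 4.1, belongs to the theory of decomposable distributions of Dai, Miyazawa and Wu [7]. The separation of scales in Section A.3 is borrowed from multi-scale heavy traffic [5].

Whether a signed solution of the basic adjoint relationship must have one sign is a question studied by Dai and Dieker [4]. Lu and Zhu [17] recently settled it for the Harrison–Reiman class. We need only smooth solutions, for which we include a short proof based on Kato's inequality.

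### Preview

Section 2 introduces the model and states the classification. Section 3 puts the basic adjoint relationship in geometric form, and Section 4 constructs the densities. Section 5 analyzes the exponents of an arbitrary solvable model, and Section 6 deduces that our list is complete. Three analytic lemmas are proved in the Appendix.

### Notation

A prime denotes transposition, and $\langle\cdot,\cdot\rangle$ is extended bilinearly to complex vectors. The faces of the orthant are $F_i=\{z\in\mathbb R^d_+:z_i=0\}$. Subscripts that are sets of indices denote subvectors and principal submatrices. "Almost every" and "positive measure" refer to Lebesgue measure.

## 2. Model

Let $B$ be a $d$-dimensional Brownian motion with covariance matrix $\Gamma$, and consider the $\mathbb R^d_+$-valued process

$$Z(t)=Z(0)+B(t)-Ry\,t+RY(t),\qquad 0\le t<\infty .\tag{2.1}$$

Here $Y_i$ is continuous and nondecreasing, starts from zero, and increases only when $Z\in F_i$.

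**Assumption.** The matrix $\Gamma$ is positive definite with unit diagonal. We have $R=I-Q$, where $Q=(q_{ij})$ is nonnegative, has zero diagonal, and has spectral radius less than one. The vector $y$ lies in $(0,\infty)^d$.

The normalization of the diagonals is a choice of units. The condition on $y$ is necessary and sufficient for an invariant probability measure to exist. That measure is unique, has a density $p_y$, and is the limit law of $Z(t)$; see [11] and [3]. We call $(\Gamma,R)$ **solvable** if $p_y$ is an exponential sum for all $y$ in a set of positive measure.

For $i\ne j$ put $c_{ij}=-\Gamma_{ij}$, and define angles $\xi_{ij}\in(0,\pi)$ and $\delta_{ij}\in[\xi_{ij},\pi)$ by

$$\cos\xi_{ij}=c_{ij},\qquad q_{ij}=\frac{\sin(\delta_{ij}-\xi_{ij})}{\sin\delta_{ij}} .\tag{2.2}$$

The **planar condition** for the pair $\{i,j\}$ is

$$\delta_{ij}+\delta_{ji}+\ell_{ij}\,\xi_{ij}=\pi\quad\text{for some integer }\ell_{ij}\ge0 .\tag{2.3}$$

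**Proposition 1** (Dieker and Moriarty [8]). *Let $d=2$. If $p_y$ is an exponential sum for some $y$, then (2.3) holds. Conversely, under (2.3) it is an exponential sum for almost every $y$.*

Suppose now that (2.3) holds for every pair. Then $(\ell_{ij}+2)\xi_{ij}\le\pi$, so $c_{ij}\ge0$. We shall use the quantities

$$H_{ij}=c_{ij}-\tfrac12(q_{ij}+q_{ji}),\qquad t_{ij}=2c_{ij}-q_{ij}=q_{ji}+2H_{ij}=\frac{\sin(\delta_{ij}+\xi_{ij})}{\sin\delta_{ij}} .\tag{2.4}$$

With $H_{ii}=0$ we have $H=\frac12(R+R')-\Gamma$, and skew symmetry means $H=0$. By (2.2),
$$H_{ij}=\frac{\sin\xi_{ij}\,\sin(\ell_{ij}\xi_{ij})}{2\sin\delta_{ij}\sin\delta_{ji}}\ge0 .$$

Join $i$ and $j$ by an **edge** if $c_{ij}>0$. The edge is **heavy** if $\ell_{ij}\ge1$, that is, if $H_{ij}>0$, and **light** otherwise. Draw an **arrow** $j\to i$ if $q_{ij}>0$. Arrows run along edges, and a light edge carries at least one arrow. The **core** consists of the endpoints of the heavy edges, together with all indices that can be reached from them along arrows. We regard it as an induced subgraph.

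Two kinds of edges of the core are distinguished.

* An edge $\{i,j\}$ is **Coxeter** if $\pi$, $\delta_{ij}$ and $\delta_{ji}$ are integer multiples of $\xi_{ij}$.
* It is **pendant** if its ends can be labelled so that:
  * $\delta_{ij}=\xi_{ij}$ and $\delta_{ji}=\pi-2\xi_{ij}$;
  * $j$ has no neighbour in the core except $i$;
  * every other neighbour $l$ of $i$ in the core satisfies $H_{il}=q_{il}=0$.

**Theorem 1.** *The following statements are equivalent.*

(i) *The pair $(\Gamma,R)$ is solvable.*

(ii) *The density $p_y$ is an exponential sum for almost every $y$.*

(iii) *The planar condition holds for every pair. Moreover, in each connected component of the core with at least three vertices, every edge is Coxeter or pendant.*

**Example 1.** Take a Dynkin diagram of type $A$, $D$ or $E$, and let $\Gamma$ be half its Cartan matrix. Orient an arbitrary subset of the edges, and put $q_{ij}=1$ if $j\to i$ and $q_{ij}=0$ otherwise. All edges are Coxeter, so the model is solvable. Orienting every edge gives a product form, and orienting none gives $R=I$. For $E_8$ this yields $3^7$ solvable reflection matrices.

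**Example 2.** Let $d=3$, $c_{12}=\frac12$, $c_{23}=0$ and $c_{13}=c\in(0,\sqrt3/2)$. Let the only nonzero entry of $Q$ be $q_{31}=2c$. Every pair satisfies (2.3), yet the model is solvable only when $c=\cos(\pi/m)$ with $m=3,4,5$. If the arrow is reversed, then index $3$ leaves the core and the model is solvable for every $c$.

**Example 3.** Let $d=3$, $c_{13}=\frac12$, $c_{23}=0$ and $c_{12}=c\in[\frac12,\sqrt3/2)$. Let $q_{21}=2c-1/(2c)$ and $q_{31}=1$, with all other entries of $Q$ zero. The edge $\{1,2\}$ is pendant, and the model is solvable for every $c$. Formula (4.2) below gives a density with seven terms.

## 3. Reflections

The exponents of an integrable exponential sum satisfy $\operatorname{Re}\lambda_j>0$ for all $j$. Indeed, each term can be isolated by difference operators, and these preserve integrability on the orthant. The next lemma is the basic adjoint relationship for such sums. It is proved in Section A.1.

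**Lemma 1.** *Let $p\neq0$ be a real-valued exponential sum whose exponents have positive real parts. Then $p$ is a constant multiple of $p_y$ if and only if the following three conditions hold.*

(I) *Every exponent satisfies $\langle\lambda,\Gamma\lambda\rangle=2\langle\lambda,Ry\rangle$.*

(F) *For each $i$, the sum of $C_\lambda(2Ry-2\Gamma\lambda+R'\lambda)_i$ vanishes over every class of exponents that agree off coordinate $i$.*

(E) *For each pair with $\Gamma_{ij}\neq\frac12(R_{ij}+R_{ji})$, the sum of $C_\lambda$ vanishes over every class of exponents that agree off coordinates $i$ and $j$.*

These conditions have a simple geometry. Choose unit vectors $n_1,\dots,n_d\in\mathbb R^d$, and then vectors $v_1,\dots,v_d$, such that

$$\langle n_i,n_j\rangle=\Gamma_{ij},\qquad \langle n_i,v_j\rangle=R_{ij}.$$

Put $\mu=\sum_jy_jv_j$. In the coordinates $z_i=\langle n_i,x\rangle$, the process is a standard Brownian motion with drift $-\mu$ in a cone with inward normals $n_i$. It is pushed off the $i$th face in the direction $v_i$.

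On the plane spanned by $n_i$ and $n_j$, this cone projects to a wedge of angle $\xi_{ij}$. The projection of $v_j$ makes the angle $\delta_{ij}$ with face $j$. Let $s_i$ be the orthogonal reflection with normal $n_i$. Then

$$s_jv_j=v_j-2n_j,\qquad \langle n_i,s_jv_j\rangle=t_{ij}\quad(i\ne j).$$

To an exponent $\lambda$ we associate $\kappa=\mu-\sum_j\lambda_jn_j$, and we put

$$\gamma_i(\kappa)=\langle v_i,\mu-\kappa\rangle=(R'\lambda)_i .$$

Condition (I) says that $\langle\kappa,\kappa\rangle=\langle\mu,\mu\rangle$. Given (I), a class in (F) is contained in a pair $\{\kappa,s_i\kappa\}$, and the weight in (F) equals $\gamma_i(s_i\kappa)$. Thus (F) reads

$$C_\kappa\,\gamma_i(s_i\kappa)+C_{s_i\kappa}\,\gamma_i(\kappa)=0,\tag{3.1}$$

where absent terms have coefficient zero.

For an orthogonal matrix $g$, define the matrix $\Lambda(g)$ by

$$v_k-gv_k=\sum_m\Lambda_{mk}(g)\,n_m .\tag{3.2}$$

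The exponent associated with $\kappa=g\mu$ is $\Lambda(g)y$. Replacing $g$ by $s_ig$ changes only row $i$ of $\Lambda(g)$.

The next lemma carries information from a set of positive measure to all drifts. It is proved in Section A.2, and it gives the equivalence of (i) and (ii) in Theorem 1.

**Lemma 2.** *If $(\Gamma,R)$ is solvable, then $p_y$ is an exponential sum for almost every $y$. If, moreover, $\Lambda$ is a real matrix and $\Lambda y$ is an exponent of $p_y$ for $y$ in a set of positive measure, then $\Lambda$ has nonnegative entries.*

## 4. Invariant measure

Throughout this section we assume (iii), and we prove (ii).

### 4.1. Reduction to the core

Let $\mathcal C$ be the core and $\mathcal P$ its complement. For $j\in\mathcal C$ and $l\in\mathcal P$ we have $q_{lj}=H_{lj}=0$, that is, $R_{lj}=0$ and $R_{jl}=2\Gamma_{jl}$. We also have $2\Gamma_{\mathcal P}=R_{\mathcal P}+R_{\mathcal P}'$.

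Take $\lambda_{\mathcal P}=2y_{\mathcal P}$. By these identities, the weight in (F) vanishes for every $i\in\mathcal P$. The remaining conditions of Lemma 1 reduce to those for $(\Gamma_{\mathcal C},R_{\mathcal C},y_{\mathcal C})$. Hence, if the latter model has an exponential sum $h$ as its density, then

$$p_y(z)=h(z_{\mathcal C})\prod_{l\in\mathcal P}2y_le^{-2y_lz_l}.$$

Different components of the core define independent processes. Each component contains a heavy edge, and those with two vertices are covered by Proposition 1. We may therefore assume that the core is connected, is all of $\{1,\dots,d\}$, and has at least three vertices.

### 4.2. Orbits

For each pendant edge $\{i,j\}$ that is not Coxeter, call $j$ a **leaf** and $i$ its **stem**. Let $L$ be the set of leaves, and call the indices that are neither leaves nor stems **ordinary**. From the definition of a pendant edge, each stem has one leaf, distinct stems are not adjacent, no arrow enters a stem, and no arrow leaves a leaf.

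For a leaf $j$ with stem $i$ we have $t_{ji}=1/(2c_{ij})$, and $t_{li}=0$ for $l\ne i,j$. Therefore the vector

$$a_i=s_js_iv_i=v_i-2n_i-2t_{ji}n_j$$

is fixed by every $s_k$ with $k\ne j$. So is $v_j$. Let $r$ be the product of the commuting rotations $s_js_i$ over all leaves. Then

$$rv_m=v_m\ \ (m\text{ ordinary}),\qquad rv_i=a_i,\qquad rv_j=s_jv_j .\tag{4.1}$$

Let $W$ be the group generated by the $s_k$ with $k\notin L$. The angles between the corresponding mirrors are submultiples of $\pi$, and $\Gamma$ is positive definite. So $W$ is a finite Coxeter group with these simple reflections. Its diagram is a tree, and at most one edge has angle at most $\pi/4$; see [13], Sections 2.7 and 6.4.

For $k\notin L$, call the move $u\mapsto s_ku$ **raising** if $\langle n_k,u\rangle<0$, and **lowering** if $\langle n_k,u\rangle>0$. For $m\notin L$, let $U_m$ consist of the vectors reachable from $v_m$ by raising moves. Let $A_m$ consist of those reachable from $s_mv_m$ by lowering moves. Both sets include their starting points.

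**Lemma 3.** (a) *The orbit $Wv_m$ is the disjoint union of $U_m$ and $A_m$. The only move between these sets is $v_m\leftrightarrow s_mv_m$.*

(b) *There exists $w\in W$ with $wv_m\in A_m$ for every $m\notin L$.*

*Proof.* (a) Measure height by a linear form that is positive on all the $n_k$. The two sets are disjoint by comparison of heights.

We show by induction on height that $U_m$ is closed under every lowering move $u\mapsto s_ku$ other than $v_m\mapsto s_mv_m$. At $v_m$ there is no other lowering move, because $Q\ge0$. So $u=s_{k'}u'$ with $u'\in U_m$ lower than $u$, and we may assume $k'\ne k$.

The orbit of $u$ under the dihedral group $\langle s_k,s_{k'}\rangle$ is then a polygon, none of whose vertices lies on a mirror. It has $u$ at the top and two monotone sides. It cannot contain the move $v_m\mapsto s_mv_m$, because $v_m$ lies on a mirror of $\langle s_m,s_l\rangle$ for every $l\notin L\cup\{m\}$. By induction, the side through $u'$ lies in $U_m$ down to the bottom vertex. Raising along the other side gives $s_ku\in U_m$.

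Since $t_{km}\ge0$, the only raising move at $s_mv_m$ is $s_m$. The same argument, with heights reversed, therefore applies to $A_m$. The union of the two sets is closed under all moves, so it is the orbit.

(b) We show by induction on a set $J$ of indices outside $L$ that some $w\in\langle s_k:k\in J\rangle$ works for all $m\in J$.

An edge with arrows in both directions has angle at most $\pi/4$, so there is at most one such edge. Since the diagram is a tree, one of two cases occurs.

* Some $k\in J$ receives no arrow from $J$. Put $\rho=n_k$.
* The two-way edge $\{k,k'\}$ lies in $J$ and receives no arrow from the rest of $J$. Put $\rho=n_k+q_{kk'}n_{k'}$.

In both cases $\rho$ is orthogonal to $v_m$ for $m\in J\setminus\{k\}$, and $\langle\rho,v_k\rangle>0$. The reflection $s_\rho$ lies in $\langle s_l:l\in J\rangle$; in the second case this is because $v_{k'}$ lies on a mirror of $\langle s_k,s_{k'}\rangle$. Now $s_\rho v_k$ is lower than $v_k$, so it lies in $A_k$. If $w'$ works for $J\setminus\{k\}$, then $w'$ preserves $A_k$ by (a), and $w=w's_\rho$ works for $J$. ∎

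### 4.3. Explicit densities

For ordinary $m$, put

$$P_m(\kappa)=\prod_{u\in U_m}\bigl(\langle v_m,\mu\rangle-\langle u,\kappa\rangle\bigr).$$

By Lemma 3(a), this polynomial is invariant under $s_k$ for $k\notin L\cup\{m\}$, and $P_m/\gamma_m$ is invariant under $s_m$. For $E\subset L$ write $s_E=\prod_{j\in E}s_j$.

**Theorem 2.** *For $y$ outside finitely many hyperplanes, $p_y(z)$ is a constant multiple of*

$$\sum_{E\subset L}\ \sum_{w\in W}(-1)^{|E|}\det(w)\prod_{m\ \mathrm{ordinary}}P_m(wr\mu)\ \prod_{j\in L}\frac{\gamma_j(s_Ewr\mu)}{\langle n_j,wr\mu\rangle}\ e^{-\langle\Lambda(s_Ewr)y,\,z\rangle}.\tag{4.2}$$

*Proof.* Write $g=s_Ewr$ and $\kappa=g\mu$. We check the hypotheses of Lemma 1. Condition (I) holds because $g$ is orthogonal.

*The exponents.* If $i$ is the stem of $j$, then $gv_i=a_i$ when $j\notin E$, and $gv_i=s_iv_i$ when $j\in E$. Hence different pairs $(E,w)$ give different matrices $g$.

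By (4.1), the coefficient of a term is a nonzero function of $y$ exactly when $wv_m\in A_m$ for all ordinary $m$ and $gv_j\ne v_j$ for all leaves $j$. By Lemma 3(b), there is such a term with $E=\emptyset$. So (4.2) is defined and nonzero outside finitely many hyperplanes.

For each such term, $\Lambda(g)$ is nonnegative with positive diagonal, as we check column by column.

* For a stem, this follows from the two values of $gv_i$ just given.
* For ordinary $m$, the vector $v_m-wv_m-2n_m$ is a nonnegative combination of the $n_k$, $k\notin L$. The reflections $s_j$, $j\in E$, add nonnegative multiples of $n_j$ to it.
* For a leaf $j$ with stem $i$, the vector $s_jv_j$ is dominant for $W$ and is moved only by the generator $s_i$. Hence $ws_jv_j=s_jv_j-\sum_{k\notin L}b_kn_k$ with $b\ge0$, and $b_i>0$ unless $w$ fixes $s_jv_j$. The other leaves contribute nonnegative entries. Finally, $\Lambda_{jj}(g)$ equals $2$ if $j\notin E$, and $2c_{ij}b_i$ if $j\in E$. In the latter case $b_i=0$ would give $gv_j=v_j$.

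Thus all exponents are positive.

*Condition (F).* Let $m$ be ordinary. Then $s_m$ commutes with $s_E$, and $\gamma_m(\kappa)=\gamma_m(wr\mu)$. The coefficient is $\gamma_m(\kappa)$ times a quantity that changes sign under $w\mapsto s_mw$. This gives (3.1).

For a leaf $j$, the coefficient is $\gamma_j(\kappa)$ times a quantity that changes sign when $j$ is added to or removed from $E$. This again gives (3.1).

Let $i$ be the stem of $j$. If $j\in E$, then $gv_i=s_iv_i$, so the weight $\gamma_i(s_i\kappa)$ vanishes. If $j\notin E$, then $\langle v_i,\mu\rangle=\langle a_i,\kappa\rangle$, and

$$\gamma_i(s_i\kappa)=\langle a_i-s_iv_i,\kappa\rangle=-2t_{ji}\langle n_j,wr\mu\rangle .$$

This cancels the denominator belonging to $j$. What remains changes sign under $w\mapsto s_iw$, so the weighted terms cancel in pairs.

*Condition (E).* For a leaf $j$ with stem $i$, use $\gamma_j(\kappa)-\gamma_j(s_j\kappa)=-2\langle n_j,\kappa\rangle$. Summing over the two choices for $j\in E$ turns the factor belonging to $j$ into $-2$. The terms $w$ and $s_iw$ then cancel.

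Any other heavy edge $\{k,m\}$ joins ordinary indices. Let $\mathfrak D=\langle s_k,s_m\rangle$ and $\xi=\xi_{km}$. The orbit $\mathfrak Dv_k$ is a monotone chain, and exactly $\delta_{mk}/\xi$ of its points lie in $U_k$. The rest of $U_k$ is $\mathfrak D$-invariant, and likewise for $m$. So, on a coset of $\mathfrak D$, the coefficient is $\det(w)$ times a constant times a polynomial in $wr\mu$ of degree

$$(\delta_{km}+\delta_{mk})/\xi=\pi/\xi-\ell_{km}<\pi/\xi .$$

The antisymmetrization of this polynomial vanishes on the $\pi/\xi$ mirrors of $\mathfrak D$, so it is zero. ∎

## 5. Exponents

From now on we assume that $(\Gamma,R)$ is solvable.

### 5.1. Triangular exponents

Every ordering of the coordinates produces a distinguished exponent. The following lemma is proved in Section A.3.

**Lemma 4.** *Every pair $(\Gamma_J,R_J)$ is solvable. For each total order $\prec$ of the indices there is a matrix $\Lambda$, with positive diagonal and with $\Lambda_{ab}=0$ for $a\prec b$, such that $\Lambda y$ is an exponent of $p_y$ for $y$ in a set of positive measure.*

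By Proposition 1, the planar condition therefore holds for every pair, and the graph of Section 2 is defined.

Condition (I) gives $\Lambda'\Gamma\Lambda=\Lambda'R+R'\Lambda$. Hence $\Lambda=\Lambda(g)$ for an orthogonal matrix $g$, which we call the **triangular element** of the order. Put $S=\frac12I-\Lambda^{-1}$. Then $S$ is triangular and $RS+(RS)'=H$, that is,

$$S_{ab}=H_{ab}+\sum_mq_{am}S_{mb}+\mathbf 1_{\{a\ne b\}}\sum_mq_{bm}S_{ma},\qquad a\succeq b .\tag{5.1}$$

Solve (5.1) column by column, starting from the last. Principal submatrices of $R$ have nonnegative inverses, so $S\ge0$. We obtain three rules:

* **(S1)** $S_{ab}>0$ if $a\succ b$ and $\{a,b\}$ is heavy;
* **(S2)** $S_{ab}>0$ if $a\succeq b$, $m\to a$ and $S_{mb}>0$;
* **(S3)** $S_{ab}>0$ if $a\succ b$, $m\to b$ and $S_{ma}>0$.

The matrix $\Lambda^{-1}$ has positive diagonal and off-diagonal entries $-S_{ab}$. Expanding its inverse gives a fourth rule:

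* **(S4)** for $a\succ b$, we have $\Lambda_{ab}>0$ if $S_{ab}>0$, or if $S_{am}S_{mb}>0$ for some $a\succ m\succ b$.

Call an orthogonal matrix $g$ **$i$-terminal** if $gv_i=s_iv_i$. Equivalently, column $i$ of $\Lambda(g)$ is twice the $i$th unit vector. By (5.1), a triangular element is terminal for the last index of its order. If $H$ vanishes on the last two indices, it is terminal for both.

**Proposition 2.** *There is a finite set $G$ of orthogonal matrices, containing all triangular elements, such that for all $g\in G$ and all $i$:*

(a) *$\Lambda(g)\ge0$ and $gv_i\ne v_i$;*

(b) *$s_ig\in G$ if and only if $g$ is not $i$-terminal.*

*Proof.* Start from a triangular element $g_0$, and repeatedly pass from $g$ to $s_ig$ whenever $g$ is not $i$-terminal.

Take $y$ in the set provided by Lemma 4. After discarding countably many hyperplanes, we may assume two things for all $g$ in the countable set $\langle s_1,\dots,s_d\rangle g_0$. The vectors $g\mu$ are distinct, and $\gamma_i(g\mu)=\langle v_i-g'v_i,\mu\rangle$ vanishes only if $gv_i=v_i$.

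Suppose that $g\mu$ occurs in $p_y$ and that $g$ is not $i$-terminal. Then $\gamma_i(s_ig\mu)\ne0$. By (3.1), $s_ig\mu$ also occurs, and $gv_i\ne v_i$. The inequality $gv_i\ne v_i$ is trivial for $i$-terminal $g$.

So every matrix that we reach gives an exponent of $p_y$. There are thus finitely many, and $\Lambda(g)\ge0$ by Lemma 2. If $g$ is $i$-terminal, then $s_ig$ fixes $v_i$ and is never reached. Take the union over all orders. ∎

### 5.2. Residues

Fix an edge $\{i,j\}$ and write $\xi=\xi_{ij}$. The **$\{i,j\}$-residue** of $g\in G$ is its connected component under the moves $s_i$ and $s_j$ within $G$. It is either a cycle, or a path whose ends are terminal for $i$ or $j$.

**Lemma 5.** (a) *Suppose that a residue is a path with no $i$-terminal element. Then its two ends are $j$-terminal, they differ by a reflection in $\langle s_i,s_j\rangle$, and $\pi-\delta_{ij}$ is a multiple of $\xi$.*

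(b) *Suppose that the residue of $g$ is a cycle and that $\pi/\xi$ is not an integer. Let $k$ satisfy $\Lambda_{ik}(g)=\Lambda_{jk}(g)=0$, and suppose that $x_i=\langle n_i,gv_k\rangle$ and $x_j=\langle n_j,gv_k\rangle$ are not both zero. Then $x_i=x_j$, and $\xi=2\pi/M$ with $M\ge5$ odd.*

*Proof.* Project on the plane spanned by $n_i$ and $n_j$. Use polar angles with face $j$ at $0$ and face $i$ at $\xi$, so that $s_j$ and $s_i$ act by $\theta\mapsto-\theta$ and $\theta\mapsto2\xi-\theta$.

Let $(\omega_m)$ be the basis dual to $(n_m)$, so that $\Lambda_{mk}(g)=\langle\omega_m,v_k-gv_k\rangle$. The projections of $\omega_i$ and $\omega_j$ point in the directions $0$ and $\xi$, respectively.

(a) The moves along the path are $s_i,s_j,\dots,s_i$. So the path has an even number $2a$ of elements, and its ends differ by a reflection.

Write $\delta=\delta_{ij}$. Along the path, $gv_j$ has the same component as $v_j$ orthogonal to the plane. Its polar angles are
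$$-\delta,\quad \delta+2\xi,\quad -\delta-2\xi,\quad\dots,\quad\delta+2a\xi .$$
The conditions $\Lambda_{ij}(g)\ge0$ and $gv_j\ne v_j$ exclude the arc $(-\delta,\delta]$ modulo $2\pi$. This arc has length $2\delta\ge2\xi$, so the progression $\delta+2\xi,\delta+4\xi,\dots$ cannot jump over it. Hence $\delta+2a\xi\le2\pi-\delta$. The last element is $j$-terminal, which forces equality. Thus $\delta=\pi-a\xi$.

(b) A cycle is a full coset of $\langle s_i,s_j\rangle$, so this group is finite. Then $\xi=\nu\pi/M$ with $\nu\ge2$ prime to $M$, and the group contains the rotation by $2\pi/M$.

Since $\Lambda\ge0$ on the cycle, the vector $gv_k$ maximizes both $\langle\omega_i,\cdot\rangle$ and $\langle\omega_j,\cdot\rangle$ over its orbit. Its projection is nonzero, so its polar angle is within $\pi/M$ of both $0$ and $\xi$. This forces $\nu=2$, and the projection lies on the bisector of the wedge. Finally, $\xi<\pi/2$ gives $M\ge5$. ∎

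## 6. Classification

We now prove (iii). Let $\{i,j\}$ be an edge of the core that is not Coxeter, and write $\xi=\xi_{ij}$. If both $\pi-\delta_{ij}$ and $\pi-\delta_{ji}$ were multiples of $\xi$, then (2.3) would make the edge Coxeter. So we can label the ends in such a way that

$$\pi-\delta_{ij}\ \text{ is not a multiple of }\xi .\tag{6.1}$$

By Lemma 5(a), every $\{i,j\}$-residue that is not a cycle then contains an $i$-terminal element. The moves $s_i$ and $s_j$ change only rows $i$ and $j$. Therefore, for $g\in G$,

$$\Lambda_{li}(g)=0\ \text{ for all }l\notin\{i,j\},\quad\text{unless the }\{i,j\}\text{-residue of }g\text{ is a cycle.}\tag{6.2}$$

**Lemma 6.** *Under (6.1), the following statements hold.*

(a) *The index $i$ lies on no heavy edge other than, possibly, $\{i,j\}$.*

(b) *There is no heavy edge $\{k_0,k_1\}$ with $k_0\notin\{i,j\}$ and $k_1\ne i$ such that a directed path leads from $k_1$ to $i$.*

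(c) *If $\{i,j\}$ is heavy, then no arrow leads from $j$ to an index other than $i$. If also $j\to i$, then no arrow leads from $i$ to an index other than $j$.*

*Proof.* Take any order with $i$ first and $j$ last. Its triangular element is $j$-terminal, so its residue is not a cycle. By (6.2) and (S4), $S_{li}=0$ for all $l\notin\{i,j\}$.

Part (a) now follows from (S1), and part (c) from (S1) and (S2). For (b), put $k_0$ second, and let $k_1\to\dots\to k_s\to i$ be the path up to its first visit to $i$. Then (S1) and (S2) give $S_{k_sk_0}>0$. By (S3) we get $S_{k_0i}>0$, a contradiction. ∎

We shall use two consequences of positive definiteness. First, the graph has no cycle all of whose edges have $c\ge\frac12$, since the entries of $\Gamma$ on such a cycle would have a nonpositive sum. Second, the three angles $\xi$ of any triple of indices add up to more than $\pi$. Note that Coxeter edges and heavy edges both have $c\ge\frac12$.

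### 6.1. Light edges

*We claim that every light edge of the core is Coxeter.* Suppose that $\{i,j\}$ is light and satisfies (6.1).

By Lemma 6(a), $i$ lies on no heavy edge. As $i$ is in the core, there is a shortest directed path $k_1\to\dots\to k_s\to i$ starting from an end of a heavy edge $\{k_0,k_1\}$. By Lemma 6(b), $k_0=j$. By minimality, $j$ is not on the path.

Lemma 6(b), with the roles of $k_0$ and $k_1$ exchanged, also excludes $j\to i$. Hence $\delta_{ij}=\xi$, and (6.1) says that $\pi/\xi$ is not an integer.

Take an order with $i$ first, $j$ second and $k_1$ last, and let $g$ be its triangular element. Rules (S1)–(S3) give successively $S_{k_1j}>0$, $S_{k_sj}>0$ and $S_{ji}>0$. So $\Lambda_{k_1i}(g)>0$ by (S4), and the residue of $g$ is a cycle by (6.2).

The element $g$ is $k_1$-terminal, and $t_{jk_1}>0$ because $\{j,k_1\}$ is heavy. Lemma 5(b) gives

$$\xi\le2\pi/5,\qquad t_{ik_1}=t_{jk_1}>0 .$$

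Since $H_{ik_1}=0$, the second relation and (2.4) give $i\to k_1$. We thus have a closed directed path $k_1\to\dots\to k_s\to i\to k_1$ that avoids $j$.

Every edge of this closed path is Coxeter. Otherwise, label such an edge $\{i',j'\}$ as in (6.1) and apply Lemma 6 to it. The heavy edge $\{j,k_1\}$ contradicts part (a) if $i'=k_1$, and part (b) if $i'\ne k_1$.

If $s\ge2$, we have found a cycle with all $c\ge\frac12$, which is impossible. If $s=1$, the Coxeter edge $\{i,k_1\}$ carries both arrows, so $\xi_{ik_1}\le\pi/4$. Then

$$\xi_{ik_1}+\xi_{jk_1}+\xi_{ij}\le\frac\pi4+\frac\pi3+\frac{2\pi}5<\pi ,$$

which is also impossible. The claim follows.

In particular, every edge of the core has $c\ge\frac12$, so **the core is a forest**.

### 6.2. Heavy edges

Now let $\{i,j\}$ be heavy and satisfy (6.1).

**Case 1: $q_{ij}>0$.** We show that $\{i,j\}$ is an entire component of the core. By Lemma 6(c), no arrow leaves $\{i,j\}$. By parts (a) and (b), no other heavy edge meets $i$ or $j$.

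A further neighbour $l$ in the core would therefore satisfy $l\to i$ or $l\to j\to i$. It would also be reachable from a heavy edge disjoint from $\{i,j\}$. This contradicts Lemma 6(b).

**Case 2: $q_{ij}=0$.** Here $\delta_{ij}=\xi$ and $\delta_{ji}=\pi-(\ell+1)\xi$, where $\ell=\ell_{ij}$. By (6.1), $\pi/\xi$ is not an integer, and by Lemma 6(c) no arrow leaves $j$. We show that the edge is pendant, unless it is an entire component.

*Step 1: $j$ has no neighbour $l\ne i$ in the core.* Suppose first that $\{j,l\}$ is heavy. Take an order ending with $i\prec j\prec l$. Its triangular element has $\Lambda_{li}>0$ by (S1) and (S4), so its $\{i,j\}$-residue is a cycle. It is $l$-terminal. We have $t_{jl}>0$, whereas $t_{il}=0$ because the core is a forest. This contradicts Lemma 5(b).

So $\{j,l\}$ is light, and $l\to j$. Take a shortest directed path $k_1\to\dots\to k_s=l$ from an end of a heavy edge $\{k_0,k_1\}$; here $s=1$ is allowed. The core is a forest, no arrow leaves $j$, and $\{i,j\}$ is the only heavy edge at $i$ or $j$. Hence $k_0,\dots,k_s$ differ from $i$ and $j$, none of them is adjacent to $i$, and only $l$ is adjacent to $j$.

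Take an order ending with $i\prec j\prec k_0\prec\dots\prec k_s$, and let $g$ be its triangular element. By (S1)–(S3), the entries $S_{lk_0}$, $S_{k_0j}$ and $S_{ji}$ are positive. So $\Lambda_{k_0i}(g)>0$, and the residue of $g$ is a cycle. But column $k_0$ of $\Lambda(g)$ is supported on $\{k_0,\dots,k_s\}$, and therefore

$$\langle n_i,gv_{k_0}\rangle=0,\qquad\langle n_j,gv_{k_0}\rangle=c_{jl}\Lambda_{lk_0}(g)>0 .$$

This again contradicts Lemma 5(b).

*Step 2: if $i$ has a neighbour $l\ne j$ in the core, then $\ell=1$ and $H_{il}=q_{il}=0$.* Lemma 6(a) gives $H_{il}=0$.

We claim that $b:=q_{li}>0$. Otherwise $l\to i$, and a directed path from a heavy edge to $l$ cannot pass through $i$, because the core is a forest. That heavy edge is then disjoint from $\{i,j\}$, contrary to Lemma 6(b).

Let $g$ be the triangular element of an order ending with $j\prec i\prec l$. It is terminal for $i$ and $l$. By (S1) and (S4) it is not terminal for $j$, so $g_1=s_jg\in G$. Since $j$ and $l$ are not adjacent, $g_1$ is still $l$-terminal. Moreover,

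$$g_1v_i=v_i-2n_i-2t_{ji}n_j,\qquad t_{ji}=\frac{\sin\ell\xi}{\sin(\ell+1)\xi}>0 .$$

The entry $\Lambda_{ji}=2t_{ji}$ is constant on the $\{i,l\}$-residue of $g_1$. So that residue has no $i$-terminal element. By Lemma 5(a), its other end $g_2$ is $l$-terminal and equals $s_ug_1$, where $s_u\in\langle s_i,s_l\rangle$ is a reflection fixing $s_lv_l$. Its normal is $u=n_i+t_{il}n_l=n_i+bn_l$.

Now $\langle n_i,g_2v_l\rangle=b>0$, while $\langle n_j,g_2v_l\rangle=0$. By Lemma 5(b), the $\{i,j\}$-residue of $g_2$ is not a cycle. So (6.2) gives

$$0=\Lambda_{li}(g_2)=\frac{2b}{|u|^2}\langle u,g_1v_i\rangle=\frac{2b}{|u|^2}\left(\frac{\sin(\ell-1)\xi}{\sin(\ell+1)\xi}+b\,q_{il}\right).$$

Both terms in the bracket are nonnegative. Hence $\ell=1$ and $q_{il}=0$.

Thus every edge of the core is Coxeter, pendant, or an entire component. This proves (iii) and completes the proof of Theorem 1. ∎

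## Appendix

### A.1. Proof of Lemma 1

Put

$$\mathcal Af=\tfrac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_jf-\langle Ry,\nabla f\rangle,\qquad \mathcal D_if=\sum_jR_{ji}\partial_jf .$$

The invariant measure satisfies the basic adjoint relationship

$$\int\mathcal Af\,p_y\,dz+\sum_i\int_{F_i}\mathcal D_if\,d\nu_i=0,\qquad f\in C_b^2 ,\tag{A.1}$$

where $\nu_i$ is a finite measure, absolutely continuous on $F_i$ [11]. Conversely, a probability density that satisfies (A.1) with some finite measures $\nu_i$ on the faces is invariant [6, 15].

Write
$$\mathcal B[u](f)=\int u\,\mathcal Af+\frac12\sum_i\int_{F_i}u\,\mathcal D_if .$$
If $u$ is smooth and decays exponentially together with its first two derivatives, integration by parts gives

$$\mathcal B[u](f)=\int f\,\mathcal A^*u+\frac12\sum_i\int_{F_i}f\,\mathcal D_i^*u-\sum_{i<j}H_{ij}\int_{F_i\cap F_j}fu .\tag{A.2}$$

Here $H=\frac12(R+R')-\Gamma$, and

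$$\mathcal A^*u=\tfrac12\sum_{i,j}\Gamma_{ij}\partial_i\partial_ju+\langle Ry,\nabla u\rangle,\qquad\mathcal D_i^*u=\sum_j(2\Gamma_{ij}-R_{ji})\partial_ju+2(Ry)_iu .$$

Distinct exponentials are linearly independent. So, for an exponential sum $p$, conditions (I), (F) and (E) say exactly that the three kinds of integrands in (A.2) vanish. Together they are equivalent to $\mathcal B[p]=0$.

*Necessity.* Let $p=p_y$. Test functions supported in the interior give $\mathcal A^*p=0$. Next use test functions that vanish on $F_i$ and are supported near its relative interior. Comparing (A.1) with (A.2) gives $d\nu_i=\frac12p\,dz$ on $F_i$. Thus $\mathcal B[p]=0$.

*Sufficiency.* Let $\mathcal B[p]=0$, and put $u=\psi(p)$ with $\psi(x)=\sqrt{x^2+\varepsilon^2}-\varepsilon$. Then

$$\mathcal A^*u=\tfrac12\psi''(p)\langle\nabla p,\Gamma\nabla p\rangle\ge0,\qquad \mathcal D_i^*u=2(Ry)_i\bigl(\psi(p)-p\,\psi'(p)\bigr)\ \text{ on }F_i .$$

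Also, $H_{ij}u=0$ on $F_i\cap F_j$, and $|\psi(x)-x\psi'(x)|\le\min(\varepsilon,|x|)$. Letting $\varepsilon\downarrow0$, we obtain $\mathcal B[|p|](f)\ge0$ for all $f\ge0$.

The functional $\mathcal B[|p|]$ vanishes on constants. Applying the inequality to $\|f\|_\infty\pm f$ therefore gives $\mathcal B[|p|]=0$. So the positive and negative parts of $p$ both satisfy (A.1), and each is a multiple of $p_y$. They have disjoint supports, so one of them vanishes. ∎

### A.2. Proof of Lemma 2

We first show that $y\mapsto\int fp_y$ is real-analytic for every bounded Lipschitz function $f$.

Fix $y^0$ and start $Z$ at the origin. Let $\widetilde Z$ be the value at time $t+1$ of the solution restarted from the origin at time $1$, with the same driving path. It has the law of $Z(t)$, and $\widetilde Z\le Z(t+1)$ by monotonicity [16]. By geometric ergodicity [3], the mean of $Z(t)$ converges exponentially fast. Consequently

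$$\mathbb E_{y^0}\bigl|f(Z(t+1))-f(\widetilde Z)\bigr|^2\le Ce^{-ct}.$$

By Girsanov's theorem,

$$\mathbb E_yf(Z(t+1))-\mathbb E_yf(Z(t))=\mathbb E_{y^0}\Bigl[\bigl(f(Z(t+1))-f(\widetilde Z)\bigr)\,e^{\langle h,B(t+1)\rangle-\frac12\langle h,\Gamma h\rangle(t+1)}\Bigr],$$

where $\Gamma h=-R(y-y^0)$. The right side is an entire function of $y$. By Cauchy–Schwarz it is bounded by $C\exp(-ct/2+C|y-y^0|^2(t+1))$. The sum over $t=0,1,\dots$ thus converges uniformly in a complex neighbourhood of $y^0$, which proves analyticity.

Now fix $j$, and consider the property that the distributions $p_y,\partial_jp_y,\dots,\partial_j^np_y$ are linearly dependent in the open orthant. It is expressed by the vanishing of determinants with entries $\int(\partial_j^kf_l)\,p_y$, where $f_l\in C_c^\infty$. These are analytic in $y$. So the property holds either for all $y$ or only on a null set.

By solvability it holds for all $y$ when $n$ is large. Take the least such $n$. For almost every $y$ there is then a unique monic polynomial $D_y$ of degree $n$ with $D_y(\partial_j)p_y=0$, and none of lower degree. By Cramer's rule, its coefficients are ratios of analytic functions of $y$.

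When $p_y$ is an exponential sum, $D_y$ has simple roots, namely the distinct values of $-\lambda_j$. So the discriminant of $D_y$ is not identically zero, and the roots are simple for almost every $y$. This holds for every $j$, so $p_y$ is an exponential sum for almost every $y$.

Finally, if $D_y(-(\Lambda y)_j)=0$ on a set of positive measure, then this holds almost everywhere. Thus $(\Lambda y)_j$ is almost everywhere a coordinate of an exponent, and so is positive. Hence row $j$ of $\Lambda$ is nonnegative. ∎

### A.3. Proof of Lemma 4

We use induction on $d$. For $d=1$ the density is $2ye^{-2yz}$. For $d\ge2$, let index $1$ come first in the order, and put $J=\{2,\dots,d\}$. Restrict $y_J$ to an arbitrary compact subset of $(0,\infty)^J$, and take $y_1$ small. By Lemma 2 we may assume that $p_y$ is an exponential sum.

*A uniform tail bound.* Let $\mathbf q=(q_{j1})_{j\in J}$, and let $\mathbf 1$ be the vector of ones. Choose $\varepsilon>0$ so that $u=R_J^{-1}((Ry)_J-\varepsilon\mathbf 1)\ge0$ for all small $y_1$. Start $Z$ at the origin and put $M_j(t)=\max_{s\le t}(\varepsilon s-B_j(s))$. The process

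$$\widehat Y(t)=ut+R_J^{-1}\bigl(M(t)+\mathbf qY_1(t)\bigr)$$

is nondecreasing, and

$$B_J(t)-(Ry)_Jt-\mathbf qY_1(t)+R_J\widehat Y(t)=B_J(t)-\varepsilon t\mathbf 1+M(t)=:\widehat Z(t)\ge0 .$$

The regulator is minimal among such processes [18], so $Y_J\le\widehat Y$. Therefore $Z_J\le R_J^{-1}Z_J\le R_J^{-1}\widehat Z$.

Each $\widehat Z_j(t)$ is stochastically dominated by an exponential variable of rate $2\varepsilon$. So, under the invariant law, $Z_J$ has an exponential moment of some order $\varepsilon_0>0$ that does not depend on $y_1$. It follows that every exponent of $p_y$ has $\operatorname{Re}\lambda_j>\varepsilon_0$ for $j\in J$.

*The slowest exponent.* Define $\rho$ by $\rho_1=1$ and $(R'\rho)_j=0$ for $j\in J$. Then $\rho\ge0$, and $\beta=(R'\rho)_1$ is positive, being a Schur complement of $R$. Put $\tau=2\beta y_1/\langle\rho,\Gamma\rho\rangle$, and take $y_1$ so small that $\tau\rho_j<\varepsilon_0$ for $j\in J$.

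Apply $\mathcal B[p_y]=0$ to $f=e^{t\langle\rho,z\rangle}$ with $t<0$. This gives

$$\langle\rho,\Gamma\rho\rangle\,(\tau-t)\sum_\lambda\frac{C_\lambda}{\prod_j(\lambda_j-t\rho_j)}=\beta\int_{F_1}e^{t\langle\rho,z\rangle}p_y .$$

Both sides are rational functions of $t$. The integral on the right converges for $t\le\tau$, is nondecreasing in $t$, and equals $2y_1>0$ at $t=0$. So the sum on the left has a pole at $t=\tau$. The factors with $j\in J$ do not vanish there. Hence some exponent has $\lambda_1=\tau$.

*The induction step.* Consider the nonzero real exponential sum

$$h(z_J)=\sum_{\lambda:\,\lambda_1=\tau}C_\lambda\, e^{-\langle\lambda_J-\tau\rho_J,\,z_J\rangle}.$$

Its exponents have positive real parts. Define $\tilde y$ by $R_J\tilde y=(Ry-\tau\Gamma\rho)_J$. Then $\tilde y-y_J$ is a fixed vector times $y_1$, so $\tilde y>0$ for small $y_1$.

We have $(R'\rho)_J=0$, and $\tau\rho$ itself satisfies (I). Substituting $\lambda=\tau\rho+(0,\tilde\lambda)$ therefore turns (I), and the conditions (F) and (E) with indices in $J$, into the corresponding conditions for $h$ and $(\Gamma_J,R_J,\tilde y)$. By Lemma 1, $h$ is a multiple of the invariant density of that model.

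The map $y\mapsto(y_1,\tilde y)$ is a linear bijection. By Fubini's theorem, $(\Gamma_J,R_J)$ is solvable. Since any index can be put first, induction gives solvability of all principal pairs.

By induction there is also a triangular matrix $\widetilde\Lambda$, with positive diagonal, such that $\widetilde\Lambda\tilde y$ is an exponent of the smaller model for $\tilde y$ in a set of positive measure. Choose the compact set above so that its interior meets this set in positive measure. Then

$$\Lambda y=\tau\rho+(0,\widetilde\Lambda\tilde y)$$

is an exponent of $p_y$ for $y$ in a set of positive measure. The matrix $\Lambda$ so defined is triangular, with positive diagonal. ∎
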